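\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}

\title[A Torelli theorem for VMRT on double covers]{A Torelli theorem for varieties of minimal rational tangents on double covers of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
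Let $X$ be a double cover of $\BP^n$ whose branch locus is an arbitrary smooth hypersurface of degree $2m$, $2\le m\le n-1$. We show that the projective isomorphism type of the variety of minimal rational tangents at a general point determines that point up to an automorphism of $X$, and that the family of these types determines $X$. In particular, the varieties of minimal rational tangents always have maximal variation. Hwang and Kim proved this for a general branch locus and $n\ge 4$. As an application, a local biholomorphism between two such covers extends to an isomorphism as soon as it preserves the isomorphism type of the variety of minimal rational tangents.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$. Let $\phi:X\to\BP^n$ be a double cover with smooth branch hypersurface $Y$ of degree $2m$, where $2\le m\le n-1$. Then $X$ is a Fano manifold, and its minimal rational curves are the curves of degree one for $\phi^*\sO(1)$. The tangent directions of those through a general point $x$ form the variety of minimal rational tangents (VMRT) $\sC_x\subset\BP T_x(X)$.

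Hwang and Kim showed that $\sC_x$ is a smooth complete intersection of multi-degree $(m+1,\ldots,2m)$ \cite[Theorem 1.1]{HK}. They also showed that its projective isomorphism type depends on $n$ parameters, provided that $Y$ is general and $n\ge4$ \cite[Theorem 1.3]{HK}. Their proof computes a differential on one example. It therefore gives no information on a prescribed $Y$, or on which points have isomorphic VMRT, and it leaves open the quartic double solid $(n,m)=(3,2)$. Our main result settles these questions for every smooth $Y$.

\begin{theorem}\label{t.main}
Let $X$ and $X'$ be double covers of $\BP^n$ branched along smooth hypersurfaces of degree $2m$, $2\le m\le n-1$. There are dense Zariski open subsets $U\subset X$ and $U'\subset X'$ with the following property. Let $x\in U$ and $x'\in U'$, and let $A:\BP T_x(X)\to\BP T_{x'}(X')$ be a projective isomorphism with $A(\sC_x)=\sC_{x'}$. Then there is a unique isomorphism $\Gamma:X\to X'$ such that $\Gamma(x)=x'$ and $d\Gamma_x$ induces $A$.
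\end{theorem}

The open sets are chosen for the pair $(X,X')$. What determines $X$ is the family of its VMRT; a single member of the family also occurs on other double covers (Remark \ref{r.single}). Taking $X'=X$, we get maximal variation with neither of the two restrictions of \cite{HK}, together with the general fibers of the moduli map.

\begin{theorem}\label{t.variation}
Let $X$ be a double cover of $\BP^n$ branched along any smooth hypersurface of degree $2m$, $2\le m\le n-1$. There is a dense Zariski open subset $U_0\subset X$ such that the following hold for all $x,x'\in U_0$.
\begin{itemize}
\item[(i)] $\sC_x$ and $\sC_{x'}$ are projectively isomorphic if and only if $x$ and $x'$ lie in the same orbit of the finite group $\Aut(X)$.
\item[(ii)] $\sC_x$ has no nontrivial projective automorphism.
\item[(iii)] Trivialize $\BP T(X)$ near $x$ and put $\eta(y)=[\sC_y]\in{\rm Hilb}(\BP^{n-1})$. Then $d\eta_x$ has rank $n$, and its image meets the tangent space of the $GL(n,\C)$-orbit of $\eta(x)$ only in $0$.
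\end{itemize}
\end{theorem}

The model for the result of \cite{HK} was the work of Landsberg and Robles \cite{LR} on lines on general hypersurfaces. At the opposite extreme, Fu and Hwang \cite{FH18} proved that many isotrivial families of complete intersection VMRT are locally flat. Kim \cite{Ki} extended the description of the ideal of $\sC_x$ to double covers of other Fano manifolds. The idea of recovering a hypersurface from the moduli of its cones of osculating lines appears in the introduction of Jennings' paper \cite{Je}. We know of no earlier improvement of \cite[Theorem 1.3]{HK}.

Theorem \ref{t.main} also gives an extension theorem for local maps.

\begin{theorem}\label{t.extension}
Let $X$ and $X'$ be as in Theorem \ref{t.main}. Let $\gamma:W\to W'$ be a biholomorphic map between connected open subsets of $X$ and $X'$ in the classical topology. If $\sC_x$ and $\sC_{\gamma(x)}$ are projectively isomorphic for all $x$ in a nonempty open subset of $W$, then $\gamma$ extends to an isomorphism $X\to X'$.
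\end{theorem}

The Liouville-type theorem \cite[Theorem 1.9]{HK} assumes that $\gamma$ sends minimal rational curves to minimal rational curves. The Cartan--Fubini theorem of Hwang and Mok \cite{HM} assumes that $d\gamma$ sends VMRT to VMRT. In Theorem \ref{t.extension} the isomorphisms between the VMRT are not assumed to be related to $d\gamma$.

\medskip
Here is the idea of the proof. Locally $X$ is the graph of $u=\sqrt f$, where $f$ is an equation of $Y$. The ideal $I$ of the VMRT is generated by the Taylor forms of $u$ of degree greater than $m$. Given an isomorphism of VMRT, we can move $X'$ so that the difference of the two graphs has a leading term $H\in I$ of degree at least $m+3$. If this can be done as the point varies, then all derivatives of $H$ lie in the fundamental forms of a fixed linear system. We show that this system is too small to contain them. The estimates needed for this come from letting the point tend to $Y$.

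Section 2 describes $I$ in terms of Taylor forms. Section 3 studies the limit at $Y$. Section 4 contains the dimension count, apart from one case with $m=2$ that is treated in Section 5. The three theorems are proved in Section 6.

\section{ECO lines and Taylor forms}

From now on $n$ and $m$ are fixed, with $2\le m\le n-1$.

\begin{notation}\label{n.basic}
Let $R=\C[x_0,\ldots,x_n]$. We identify $R_d$ with the space of polynomials of degree at most $d$ on the chart $\C^n=\{x_0=1\}$. Let $f\in R_{2m}$ define $Y$, let $J\subset R$ be its Jacobian ideal, and put $\Omega=\C^n\setminus Y$. A vector field is called \emph{linear} if its coefficients are linear forms. The partial derivatives of $f$ form a regular sequence in degree $2m-1\ge3$, so
\begin{equation}\label{e.nosyz}
\xi f\ne0\quad\text{for every nonzero linear vector field $\xi$ on $\C^{n+1}$.}
\end{equation}

Let $S=\C[\zeta_1,\ldots,\zeta_n]$. We write $\partial_v$ for the derivative in the direction $v$, and $E$ for the Euler vector field. The \emph{Taylor forms} $h_k=h_k(x;\zeta)\in S_k$ of a holomorphic function $h$ at $x$ are defined by $h(x+\zeta)=\sum_k h_k(x;\zeta)$. The derivative of $h_k(x;\zeta)$ with respect to $x$ in the direction $v$ is $\partial_vh_{k+1}$.

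For a holomorphic family of functions $s_x$, let $\nabla_vs_x$ be the derivative with respect to the parameter $x$, the argument of $s_x$ being fixed. If $s_x(x+\zeta)=H_x(\zeta)+O(|\zeta|^{k+1})$ for all $x$, with $H_x\in S_k$, then
\begin{equation}\label{e.diff}
(\nabla_vs_x)(x+\zeta)=-\partial_vH_x(\zeta)+O(|\zeta|^{k}).
\end{equation}
\end{notation}

\begin{definition}
Following \cite{HK}, a line not contained in $Y$ is an \emph{ECO line} (even contact order) if $f$ restricts to a square on it. For $x\in\Omega$, let $\sE_x\subset\BP^{n-1}$ be the set of directions of ECO lines through $x$. Let $u$ be a branch of $\sqrt f$ near $x$ and put
$$I=(u_{m+1},\ldots,u_{2m})\subset S.$$
This ideal depends on $x$, but not on the branch.
\end{definition}

By \cite[Propositions 2.4 and 2.6]{HK}, the minimal rational curves not contained in $\phi^{-1}(Y)$ are the components of the inverse images of ECO lines, and $d\phi$ identifies the VMRT at a point over a general $x\in\Omega$ with $\sE_x$.

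The polynomial $f(x+t\zeta)$ in $t$ is a square if and only if $u_k(x;\zeta)=0$ for all $k>m$. It is enough to require this for $m<k\le2m$. Indeed, $f(x+t\zeta)$ and $(\sum_{k\le m}u_kt^k)^2$ then have degree at most $2m$ and agree modulo $t^{2m+1}$. Thus $\sE_x$ is the zero set of $I$. The forms $u_k/u_0$ depend regularly on $x\in\Omega$.

The next lemma is a variant of arguments of Jennings \cite{Je} and Landsberg \cite{La} on osculating lines.

\begin{lemma}\label{l.lines}
Let $h$ be holomorphic on an open set $W\subset\C^r$, let $\zeta:W\to\C^r$ be holomorphic, and let $1\le a\le b$. Suppose that for every $x\in W$ the forms $h_a(x;\cdot),\ldots,h_b(x;\cdot)$ vanish at $\zeta(x)$ and have linearly dependent differentials there. Then $h_k(x;\zeta(x))=0$ for all $k\ge a$.
\end{lemma}

\begin{proof}
Let $\omega_k$ be the covector $v\mapsto\partial_vh_k(x;\zeta(x))$. Suppose that $h_a,\ldots,h_k$ vanish identically along $\zeta$, where $k\ge b$. Differentiation gives $\omega_{j+1}=-\omega_j\circ d\zeta$ for $a\le j\le k$. As $\omega_a,\ldots,\omega_b$ are dependent, their span is stable under composition with $d\zeta$, so it contains $\omega_{k+1}$. By Euler's formula this span annihilates $\zeta(x)$. Hence $(k+1)h_{k+1}(x;\zeta(x))=\omega_{k+1}(\zeta(x))=0$.
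\end{proof}

\begin{proposition}\label{p.smooth}
\begin{itemize}
\item[(i)] Let $x\in\Omega$ be general and $m<k\le2m$. Then $u_{m+1},\ldots,u_k$ have independent differentials at each of their nonzero common zeros. In particular, $\sE_x$ is smooth of codimension $m$, and $I$ is radical and contains $u_j$ for all $j>m$.
\item[(ii)] Let $p\in Y$ be general, and let $q_k$ be the restriction of $f_k(p;\cdot)$ to $T_p(Y)\cong\C^{n-1}$. For $2\le k\le 2m$, the forms $q_2,\ldots,q_k$ have independent differentials at each of their nonzero common zeros. In particular, $q_2$ is nondegenerate and $q_2,\ldots,q_{m+1}$ is a regular sequence.
\end{itemize}
\end{proposition}

\begin{proof}
We use the fact that every rational curve through a very general point of a projective manifold is free \cite[II.3.11]{Ko}.

(i) The pairs $(x,[\zeta])$ violating the assertion form an algebraic set. If it dominates $\Omega$, it has a local holomorphic section. By Lemma \ref{l.lines} this section consists of ECO lines. Take $x$ very general, put $\sigma(t)=u(x+t\zeta)$, and let $C\subset X$ be a lift of the line. Embedding $X$ in the total space of $\sO(m)$ gives
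$$0\to N_{C/X}\to\sO(1)^{n-1}\oplus\sO(m)\to\sO(2m)\to0,$$
where the last map is given by the transverse derivatives of $f$ and by $-2\sigma$. Since $H^1(N_{C/X}(-1))=0$, every polynomial of degree less than $2m$ has the form $(\partial_vf)(x+t\zeta)+\sigma(t)r(t)$ with $\deg r<m$. Divide by $2\sigma$ modulo $t^{2m}$ and use
$$\frac{(\partial_vf)(x+t\zeta)}{2\sigma(t)}=\sum_{j\ge0}\partial_vu_{j+1}(x;\zeta)\,t^j.$$
It follows that $v\mapsto(\partial_vu_{m+1},\ldots,\partial_vu_{2m})\in\C^m$ is surjective, a contradiction.

(ii) Write $Y$ locally as the graph of a function $h$. On the tangent hyperplane at $p$, the function $f$ is a unit times $h_2+h_3+\cdots$. So $(q_2,\ldots,q_k)=(h_2,\ldots,h_k)$ as ideals. If the assertion fails at general points, Lemma \ref{l.lines} shows that it fails at the direction $\zeta$ of a free line $\ell\subset Y$. From
$$0\to N_{\ell/Y}\to\sO(1)^{n-1}\to\sO(2m)\to0$$
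we see that every polynomial of degree less than $2m$ equals $(\partial_vf)(p+t\zeta)$ for some $v$. If its constant term is zero, then $v\in T_p(Y)$, and its other coefficients are $\partial_vq_2(\zeta),\ldots,\partial_vq_{2m}(\zeta)$. This is again a contradiction. The last assertion follows because $m\le n-1$.
\end{proof}

\begin{notation}\label{n.adapted}
For a general $p\in Y$ we use affine coordinates $(y,z)$, $z=(z_1,\ldots,z_{n-1})$, centered at $p$, in which the linear part of $f$ is $y$ and the quadratic part has no term $yz_i$. They exist because $q_2$ is nondegenerate. Then $f(0,z)=q_2(z)+\cdots+q_{2m}(z)$.
\end{notation}

\begin{lemma}\label{l.nofield}
If $B$ is a linear vector field on $\C^{n-1}$ with $Bq_2,Bq_3\in(q_2)$, then $B=0$.
\end{lemma}

\begin{proof}
Consider the Jacobian matrix of $(q_2,q_3)$, of size $2\times(n-1)$, over the Cohen--Macaulay ring $\C[z]/(q_2)$. If its rank drops at a point $z\ne0$ with $q_2(z)=0$, then $q_3(z)=0$ by Euler's formula, contrary to Proposition \ref{p.smooth}. So its maximal minors generate an ideal of grade $n-2$, the largest possible value. In this case the Buchsbaum--Rim complex is exact \cite[Theorem A2.10]{Ei}. Thus the kernel of the matrix is generated by vectors whose nonzero entries are maximal minors, up to sign. These have degree $3$, so the kernel contains no nonzero vector of linear forms.
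\end{proof}

\section{VMRT near the branch locus}

The purpose of this section is to prove the following.

\begin{proposition}\label{p.limit}
Let $x\in\Omega$ be general.
\begin{itemize}
\item[(i)] The forms $\partial_vu_{m+2}+Au_{m+1}$, where $v\in\C^n$ and $A$ is a linear vector field on $\C^n$, span a space of dimension at least $n^2+1$.
\item[(ii)] Let $k\le2m$, $0\ne H\in I_k$ and $0\ne v\in\C^n$. Then $\partial_vH\ne0$. If moreover $k=m+3$, then $\partial_vH\notin I_{m+2}$.
\end{itemize}
\end{proposition}

\begin{notation}\label{n.rescale}
In the coordinates of Notation \ref{n.adapted}, put
$$F(y,z)=\ep^{-2}f\bigl(\ep^2(1+y),\ep z\bigr)=1+y+q_2(z)+\ep q_3(z)+O(\ep^2).$$
Let $F_k$ be the part of $F$ of degree $k$ in $\zeta=(y,z)$. A monomial $y^az^\beta$ of $f$ contributes to $F_k$ only if $a+|\beta|\ge k$, and it does so with the factor $\ep^{2a+|\beta|-2}$. Hence
\begin{equation}\label{e.Fk}
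F_k=\ep^{k-2}\bigl(q_k+O(\ep)\bigr)\qquad(2\le k\le2m).
\end{equation}
For the rest of this section, $u_k$ denotes the Taylor form of $\sqrt F$ at the origin, with $u_0=1$ at $\ep=0$. It is holomorphic in $\ep$. For small $\ep\ne0$, these are the Taylor forms of $\sqrt f$ at $(\ep^2,0)\in\Omega$, up to a common factor and a linear change of variables.

Let $\Pi$ be the set of $(\zeta,\ep)$ with $F=EF=0$. Its fiber over $\ep=0$ is the irreducible affine quadric
$$\Pi_0=\{y=-2,\ q_2(z)=1\},$$
along which the two equations are transverse. Replace $\Pi$ by a small neighborhood of a point of $\Pi_0$, so that it is the product of a connected open subset of $\Pi_0$ and a disc with coordinate $\ep$. We write $\ord$ for the order in $\ep$, and we allow convergent power series in a root $\ep^{1/e}$.
\end{notation}

On $\Pi$, the polynomial $F(t\zeta)$ has a double root at $t=1$. So
$$F(t\zeta)=(1-t)^2g(t),\qquad g(t)=\sum_{i=0}^{2m-2}g_it^i,\qquad g_i:=\sum_{k\le i}(i+1-k)F_k.$$
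Here $g_i$ is a polynomial of degree at most $i$ in $\zeta$, with coefficients holomorphic in $\ep$. Using $\sum F_k=\sum kF_k=0$ and \eqref{e.Fk}, we get
\begin{equation}\label{e.gi}
g_i|_\Pi=\sum_{k\ge i+2}(k-i-1)F_k=\ep^i\bigl(q_{i+2}+O(\ep)\bigr).
\end{equation}

\begin{lemma}\label{l.congruence}
There is a unit $\theta$ on $\Pi$ such that, for all $k>m$ and $v\in\C^n$,
$$u_k\equiv0\quad\text{and}\quad\partial_vu_k\equiv\theta\,\partial_vF\pmod{\ep^m}\quad\text{on }\Pi.$$
\end{lemma}

\begin{proof}
By \eqref{e.gi}, $g(t)$ is a polynomial in $\ep t$ with holomorphic coefficients, and $g_0$ is a unit. So the coefficient of $t^i$ in $g(t)^{\pm1/2}$ is $O(\ep^i)$. From $\sum u_kt^k=(1-t)g(t)^{1/2}$ we get $u_k=O(\ep^{k-1})$. Next,
$$(1-t)\sum_{k\ge1}\partial_vu_k\,t^{k-1}=\tfrac12(\partial_vF)(t\zeta)\,g(t)^{-1/2}=:\sum_{i\ge0}e_it^i,$$
and $e_i=O(\ep^{i-1})$ for $i\ge1$ by \eqref{e.Fk}. Therefore $\partial_vu_k=e_0+\cdots+e_{k-1}$ agrees modulo $\ep^{k-1}$ with the value of this series at $t=1$. Take $\theta=\frac12g(1)^{-1/2}$.
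\end{proof}

\begin{lemma}\label{l.order}
Let $P$ be a polynomial in $\zeta$ of degree at most $j:=m-1$, with coefficients in $\C\{\ep^{1/e}\}$. If $P$ is not the zero polynomial at $\ep=0$, then $\ord(P|_\Pi)\le j$.
\end{lemma}

\begin{proof}
Give $z_1,\ldots,z_{n-1},\alpha$ degree $1$ and $b_i$ degree $i$, and consider the graded ring
$$\Lambda=\C[z,\alpha,b_1,\ldots,b_j]/(q_2-\alpha^2,\ q_3-\alpha^2b_1,\ \ldots,\ q_{j+2}-\alpha^2b_j).$$
By Proposition \ref{p.smooth} (ii), the relations together with $\alpha$ form a regular sequence. So $\alpha$ is not a zero divisor in $\Lambda$, and the Hilbert series of $\Lambda$ is
$$\frac{\prod_{i=2}^{j+2}(1-t^i)}{(1-t)^n\prod_{i=1}^j(1-t^i)}=\frac{(1-t^{j+1})(1-t^{j+2})}{(1-t)^{n+1}}.$$
Thus $\Lambda_j$ has dimension $N=\binom{n+j}{j}$, and it injects into $\Lambda/(\alpha-1)=\C[\Pi_0]$, where $b_i$ becomes $q_{i+2}$.

By \eqref{e.gi}, we can therefore find monomials $M_1,\ldots,M_N$ in $z_1,\ldots,z_{n-1}$, $g_1,\ldots,g_j$, of weight at most $j$ when $g_i$ has weight $i$, such that
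$$M_a|_\Pi=\ep^{\nu_a}\bigl(\overline M_a+O(\ep)\bigr),\qquad \nu_a\le j,$$
and the functions $\overline M_a$ on $\Pi_0$ are linearly independent. For elements $c_a$ of the fraction field of $\C\{\ep^{1/e}\}$, this gives
$$\ord\Bigl(\sum c_aM_a|_\Pi\Bigr)=\min_a\,(\ord c_a+\nu_a).$$
In particular the $M_a$ are independent over this field. They have degree at most $j$ in $\zeta$, so they are a basis of the space of polynomials of degree at most $j$. Write $P=\sum c_aM_a$. The coefficients of the $M_a$ are holomorphic in $\ep$ and $P$ is nonzero at $\ep=0$. Hence some $c_a$ has order at most $0$, and the lemma follows.
\end{proof}

\begin{lemma}\label{l.special}
At $\ep=0$, the form $u_{m+1}$ is nonzero and does not divide $u_{m+2}$.
\end{lemma}

\begin{proof}
At $\ep=0$ we have $\sum u_kt^k=(1+yt+q_2t^2)^{1/2}$. So $u_k\equiv\binom{1/2}{k}y^k$ modulo $q_2$, and $u_k$ is nonzero and prime to $q_2$. Differentiation in $t$ gives
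$$2(m+2)u_{m+2}+(2m+1)yu_{m+1}+2(m-1)q_2u_m=0.$$
If $u_{m+1}$ divided $u_{m+2}$, it would divide $u_m$, which has smaller degree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.limit}]
(i) By semicontinuity, it suffices to show that the map
$$(b,A)\mapsto b\,\partial_yu_{m+2}+Au_{m+1},\qquad b\in\C,$$
is injective for some small $\ep\ne0$. Otherwise its kernel contains an element $(b,A)$ that is holomorphic in $\ep$ and nonzero at $\ep=0$. By Lemma \ref{l.congruence}, $(b\partial_y+A)F\equiv0$ modulo $\ep^2$ on $\Pi$. Write
$$b\partial_y+A=(b+ay+\lambda(z))\partial_y+y\partial_v+B,$$
where $\lambda$ is a linear form, $v\in\C^{n-1}$, and $B$ is a linear vector field in $z$. From now on these letters denote the values at $\ep=0$.

The equations of $\Pi$ give $q_2\equiv1-2\ep q_3$ and $y\equiv-2+\ep q_3$ modulo $\ep^2$. Substituting for $y$, we obtain
$$T_0+\ep\,(T_1+aq_3+Bq_3+q_3\partial_vq_2)\equiv0\pmod{\ep^2}\quad\text{on }\Pi,$$
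where $T_1\in\C[z]$ has degree at most $2$ and
$$T_0=b-2a+\lambda-2\partial_vq_2+Bq_2.$$
As $T_0$ vanishes on $\Pi_0$, we have $T_0=\mu(q_2-1)$ for a constant $\mu$. That is,
\begin{equation}\label{e.T0}
b=2a-\mu,\qquad\lambda=2\partial_vq_2,\qquad Bq_2=\mu q_2.
\end{equation}
On $\Pi$ we then have $T_0\equiv-2\mu\ep q_3$. So the polynomial
$$T_1+\bigl((a-2\mu)q_3+Bq_3\bigr)+q_3\partial_vq_2$$
is divisible by $q_2-1$, and its top homogeneous part is divisible by $q_2$. Since $q_2$ and $q_3$ are coprime, this gives first $v=0$, and then $(a-2\mu)q_3+Bq_3\in(q_2)$. Lemma \ref{l.nofield} yields $B=\frac13(2\mu-a)\sum z_i\partial_{z_i}$. Now \eqref{e.T0} gives $\mu=2a$, $b=0$ and $\lambda=0$. Thus $(b,A)=(0,aE)$ at $\ep=0$. Then $a(m+1)u_{m+1}=0$, so $a=0$ by Lemma \ref{l.special}. This is a contradiction.

(ii) For $c=(c_{m+1},\ldots,c_k)$ with $c_i\in S_{k-i}$, put $H_c=\sum c_iu_i$. If $k=m+3$, let $d$ range over the analogous tuples for degree $m+2$. Otherwise put $d=0$. It suffices to show that at a general point the linear map
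$$(c,d)\mapsto\partial_vH_c-H_d$$
is injective for every $v\ne0$. The pairs $(x,[v])$ where it is not injective form a Zariski closed subset of $\Omega\times\BP^{n-1}$, with closed image in $\Omega$. Suppose that the image is all of $\Omega$. Then the corresponding analytic set of pairs $(\ep,[v])$ maps properly onto the $\ep$-disc. Choosing a curve in it, we get a relation $\partial_vH_c=H_d$ with coefficients in some $\C\{\ep^{1/e}\}$, in which both $v$ and $(c,d)$ are nonzero at $\ep=0$.

Restrict this relation to $\Pi$. Lemma \ref{l.congruence} gives
$$\theta\,P\,\partial_vF\equiv0\pmod{\ep^m},\qquad P:=c_{m+1}+\cdots+c_k.$$
At $\ep=0$, the function $\partial_vF$ is a nonzero polynomial in $z$ of degree at most one, so it has order $0$ on $\Pi$. Hence $\ord(P|_\Pi)\ge m$. Since $\deg P\le m-1$, Lemma \ref{l.order} shows that $P=0$ at $\ep=0$. The $c_i$ have different degrees, so $c=0$ at $\ep=0$. Then $H_d=0$ at $\ep=0$, and Lemma \ref{l.special} gives $d=0$ there. This is a contradiction.
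\end{proof}

\section{Fundamental forms and the ideal of VMRT}

\begin{definition}\label{d.L}
Regard a branch $u$ of $\sqrt f$ as a homogeneous function of degree $m$ on an open cone in $\C^{n+1}$. Let $L$ be the vector space of the functions $\xi u+Q$, where $\xi$ is a linear vector field on $\C^{n+1}$ and $Q\in R_m$. In affine coordinates $\zeta$ centered at $x\in\Omega$, it is spanned by the polynomials of degree at most $m$ and by
$$u,\qquad\partial_{\zeta_i}u,\qquad\zeta_j\partial_{\zeta_i}u,\qquad\zeta_j(E-m)u.$$
The \emph{$k$-th fundamental form} $\BF^k\subset S_k$ at $x$ is the space of $k$-th Taylor forms of those elements of $L$ that vanish to order at least $k$ at $x$.
\end{definition}

The next proposition is the main step towards Theorem \ref{t.main}.

\begin{proposition}\label{p.key}
Let $x\in\Omega$ be general. If $k\ge m+3$, and $H\in I_k$ satisfies $\partial_vH\in\BF^{k-1}$ for all $v\in\C^n$, then $H=0$.
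\end{proposition}

We need two lemmas. Part (i) of the first is Cartan's prolongation property (cf.\ \cite[Theorem 3.3]{FH20}).

\begin{lemma}\label{l.count}
At a general point of $\Omega$,
\begin{itemize}
\item[(i)] $\partial_v\BF^k\subset\BF^{k-1}$ for all $v$ and $k$;
\item[(ii)] $I_{m+2}\subset\BF^{m+2}$, and
\begin{equation}\label{e.count}
\dim(\BF^{m+2}/I_{m+2})+\sum_{k\ge m+3}\dim\BF^k\le n-1.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) On a dense Zariski open set, the elements of $L$ vanishing to order at least $k$ at $x$ form a space whose dimension is independent of $x$, for every $k$. Only finitely many $k$ matter here, because this space is generically zero for large $k$. On this set, any such element extends to a local holomorphic family $s_x\in L$ with the same property. Since $\nabla_vs_x\in L$, the claim follows from \eqref{e.diff}.

(ii) Let $u_+=\sum_{k>m}u_k$. The operators $E$ and $\zeta_j(E-m)$ preserve the polynomials of degree at most $m$. So $L$ contains
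$$(E-m-1)u_+=u_{m+2}+\cdots\quad\text{and}\quad\zeta_j(E-m)u_+=\zeta_ju_{m+1}+\cdots.$$
This proves the inclusion. Since $\BF^k=S_k$ for $k\le m$, we have
$$\sum_{k>m}\dim\BF^k=\dim L/R_m\le(n+1)^2.$$
Proposition \ref{p.limit} (i) gives $\dim\BF^{m+1}\ge n^2+1$, and Proposition \ref{p.smooth} (i) gives $\dim I_{m+2}=n+1$. Subtracting, we get \eqref{e.count}.
\end{proof}

\begin{lemma}\label{l.cone}
Let $x\in\Omega$ be general and $0\ne H\in I_k$. Let $D_j\subset S_j$ be the span of the partial derivatives of $H$ of order $k-j$. Then $\dim D_j\ge2$ for $1\le j\le k-1$, and $\dim D_{k-1}\ge n+1-m$.
\end{lemma}

\begin{proof}
Clearly $D_j\ne0$. Suppose that $\dim D_j=1$ with $1\le j<k$. Each nonzero element of $D_{j+1}$ then depends on a single linear form $\lambda$, and $\lambda^j$ spans $D_j$. So $D_{j+1}=\C\lambda^{j+1}$. By induction $H$ is a power of a linear form. This is impossible, because $I$ is radical and $I_1=0$.

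For the second claim we use the standard argument for the theorem on tangencies for complete intersections. Put $s=\dim D_{k-1}\ge2$. Then $H$ is a polynomial in $s$ linear forms. These define a projection of $\sE_x$ to $\BP^{s-1}$, whose image has dimension at most $s-2$. Suppose that $s-2<n-1-m=\dim\sE_x$. Then the general fibers have positive dimension. A hyperplane tangent to the image at a general point pulls back to a hyperplane tangent to $\sE_x$ along the closure of a fiber, hence along a complete curve $C$. Its equation is a nowhere vanishing section of
$$N^*_{\sE_x/\BP^{n-1}}(1)|_C=\bigoplus_{i=m+1}^{2m}\sO_C(1-i),$$
which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.key} for $(m,k)\ne(2,5)$]
Suppose that $H\ne0$. If $k=m+3$, then $m\ge3$ and $k\le2m$. By Proposition \ref{p.limit} (ii), the map $v\mapsto\partial_vH$ embeds $\C^n$ in $\BF^{m+2}/I_{m+2}$. This contradicts \eqref{e.count}.

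Now let $k\ge m+4$. By Lemma \ref{l.count} (i), $D_j\subset\BF^j$ for all $j<k$. By \eqref{e.count}, $\dim D_{k-1}<n$, so $\partial_vH=0$ for some $v\ne0$. Proposition \ref{p.limit} (ii) now has two consequences. First, $k\ge2m+1$. Second, $D_{m+2}\cap I_{m+2}=0$, because $\partial_v$ annihilates $D_{m+2}$ and $m+2\le2m$. By \eqref{e.count} and Lemma \ref{l.cone},
$$n-1\ \ge\ \sum_{j=m+2}^{k-1}\dim D_j\ \ge\ (n+1-m)+2(k-m-3).$$
But $k-m-3$ is at least $1$ and at least $m-2$, so $2(k-m-3)\ge m-1$. The right hand side is therefore at least $n$, a contradiction.
\end{proof}

\section{Quartic branch loci}

In this section $m=2$. We prove the remaining case of Proposition \ref{p.key} by means of a Lefschetz property of $R/J$ for tangent hyperplanes of $Y$. For a general hyperplane, the corresponding property governs the variation of hyperplane sections \cite{Be}, and it is a theorem of Boij, Migliore, Mir\'o-Roig and Nagel \cite{BMMN}. As in their proof, the starting point is that syzygies of low degree on a hyperplane are proportional. We then differentiate a family of syzygies, as in the proof of the Grauert--M\"ulich theorem.

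\begin{notation}
Let $p\in Y$ be general, and use the homogeneous coordinates $(x_0,y,z)$ given by Notation \ref{n.adapted}. A bar denotes reduction modulo $y$. A \emph{syzygy} is a vector field $\xi\in\C^{n+1}\otimes\overline R$ with $\xi f=0$ in $\overline R$. For a constant vector field $e=e_0\partial_{x_0}+e_y\partial_y+\partial_v$, where $v\in\C^{n-1}$, we have
\begin{equation}\label{e.ef}
\overline{ef}=e_y(x_0^3+\cdots)+x_0^2\partial_vq_2+x_0(\partial_vq_3+2e_0q_2)+(\partial_vq_4+e_0q_3).
\end{equation}
The dots stand for terms of lower degree in $x_0$.
\end{notation}

\begin{lemma}\label{l.abc}
\begin{itemize}
\item[(a)] If $\overline{ef}=\lambda q_2$ with $\lambda\in\overline R_1$, then $e=0$ and $\lambda=0$.
\item[(b)] If $P\in\overline R_2$ and $z_iP\in\overline J_3$ for all $i$, then $P=0$.
\item[(c)] Let $\xi$ be a nonzero linear syzygy, and let $\beta$ be its coefficient of $\partial_y$. Then $\xi(p)\ne0$, $\beta(p)=0$ and $\beta\ne0$. In particular, the coefficients of $\xi$ have no common factor.
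\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{e.ef}, $e_y=0$ and $v=0$. Then $q_2$ divides $e_0q_3$, so $e_0=0$.

(b) Write $P=P_0x_0^2+P_1x_0+P_2$ with $P_i\in\C[z]_i$. For each $w\in\C^{n-1}$ there is an $e$ with $P\partial_wq_2=\overline{ef}$. By \eqref{e.ef},
$$e_y=0,\qquad v=P_0w,\qquad P_1\partial_wq_2=P_0\partial_wq_3+2e_0q_2.$$
Euler's formula gives $3P_0q_3\in(q_2)$, so $P_0=0$ and $v=0$. Thus all the forms $P\partial_wq_2$ are constant multiples of $2x_0q_2+q_3$. Since $n-1\ge2$, this forces $P=0$.

(c) Write $\xi=(ax_0+\lambda(z))\partial_{x_0}+\beta\partial_y+x_0\partial_v+B$, where $B$ is a linear vector field in $z$. The coefficients of $x_0^4$ and $x_0^3$ in $\xi f$ give $\beta=-\partial_vq_2$. So it suffices to show that $v\ne0$. If $v=0$, the coefficients of $x_0^2$ and $x_0$ give
$$Bq_2=-2aq_2,\qquad Bq_3+aq_3=-2\lambda q_2.$$
By Lemma \ref{l.nofield}, $B=-\frac a3\sum z_i\partial_{z_i}$. The first equation then gives $a=0$, and the second gives $\lambda=0$. So $\xi=0$.
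\end{proof}

\begin{proposition}\label{p.lefschetz}
For a general $p\in Y$, multiplication by $y$ is injective on $(R/J)_2=R_2$ and on $(R/J)_3$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{l.abc} (a). For the second it suffices to show that there is no nonzero linear syzygy. Indeed, $yh=\xi f$ then implies $\xi=ye$ and $h=ef$.

\emph{Step 1.} Let $\xi$ be a nonzero linear syzygy. Let $\eta$ be either a linear syzygy, or a quadratic syzygy with $\eta(p)=0$. We claim that $\eta\in\overline R\,\xi$.

Consider the Koszul complex $\bigwedge^\bullet\C^{n+1}\otimes\overline R$, whose differential $\iota$ is contraction with $df$. Its homology ${\rm Tor}_i^R(R/J,\overline R)$ vanishes for $i\ge2$. In this range, a cycle with coefficients of degree less than $3$ is therefore zero. If $\eta$ is linear, this gives $\xi\wedge\eta=0$. If $\eta$ is quadratic, then $\xi\wedge\eta=\iota\omega$ with $\omega\in\bigwedge^3\C^{n+1}$. Evaluation at $p$ shows that the contraction of $\omega$ with $dy$ is zero. Also, $\xi\wedge\omega$ is a cycle with linear coefficients, so $\xi\wedge\omega=0$. Contracting this with $dy$ gives $\beta\omega=0$, and $\omega=0$ by Lemma \ref{l.abc} (c). In both cases $\xi\wedge\eta=0$. The claim follows, since the coefficients of $\xi$ have no common factor.

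\emph{Step 2.} Suppose that there is a nonzero linear syzygy at a general point. Let $\ell=df(p)\in R_1$, so that $\ell=y$ in the coordinates attached to $p$. On a small connected open subset of $Y$ we can choose linear vector fields $\xi$ on $\C^{n+1}$ and cubics $h$, holomorphic in $p$, with
$$\xi f=\ell h,\qquad\overline\xi\ne0.$$
The derivative of $\ell$ along $v\in T_p(Y)$ is $\partial_vq_2$ modulo $y$. So at a given $p$ there are tangent vectors whose derivatives, denoted by subscripts, satisfy $\overline{\ell_i}=z_i$. Differentiation gives $\overline{\xi_if}=z_i\overline h$.

Thus $z_1\overline\xi_2-z_2\overline\xi_1$ is a quadratic syzygy vanishing at $p$. By Step 1 it equals $\lambda\overline\xi$ for a linear form $\lambda$. Since $\overline\xi(p)\ne0$, the form $\lambda$ vanishes on $z_1=z_2=0$, say $\lambda=a_2z_1-a_1z_2$. Then
$$z_1(\overline\xi_2-a_2\overline\xi)=z_2(\overline\xi_1-a_1\overline\xi).$$
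Hence $\overline\xi_1-a_1\overline\xi=z_1e$ for a constant vector field $e$, and $\overline h=\overline{ef}$. By Lemma \ref{l.abc} (a) this equation determines $e$, which is therefore holomorphic in $p$. Replacing $\xi$ by $\xi-\ell e$, we may assume that
$$\xi f=\ell^2P$$
for a holomorphic family of quadrics $P$.

\emph{Step 3.} Differentiating again, we get $\xi_if=2\ell\ell_iP+\ell^2P_i$. So $\overline\xi_i$ is a linear syzygy, and Step 1 gives $\xi_i=b_i\xi+\ell e^{(i)}$ with $b_i\in\C$ and constant vector fields $e^{(i)}$. It follows that $\overline{e^{(i)}f}=2z_i\overline P$. By Lemma \ref{l.abc} (b) and (a), $\overline P=0$ and $e^{(i)}=0$. Thus $\xi$ is independent of $p$ up to a scalar. The quartic $\xi f$ is then divisible by the equations of infinitely many tangent hyperplanes. This contradicts \eqref{e.nosyz}.
\end{proof}

\begin{proposition}\label{p.quadric}
Let $x\in\Omega$ be general, and let $\sigma_x\in R_2$ be the Taylor polynomial of degree two of $u$ at $x$. If $P\in R_2$ satisfies $P\,\nabla_v\sigma_x\in J+(\sigma_x)$ for all $v\in\C^n$, then $P\in\C\sigma_x$.
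\end{proposition}

\begin{proof}
Regard the Taylor forms $f_k$ of $f$ at $x$ as polynomials on $\C^n$, by substituting for $\zeta$ the difference between the variable point and $x$. Then $\nabla_vf_k=\partial_vf_{k+1}-\partial_vf_k$. We may replace $\sigma_x$ by
$$\tau_x:=-8u(x)^3\sigma_x=f_1^2-4f_0(f_1+f_2)-8f_0^2\ \in R_2,$$
which is a polynomial function of $x\in\C^n$. Consider the linear map
$$R_2^{\,n+1}\to(R/J)_4^{\,n},\qquad(P,P_1,\ldots,P_n)\mapsto(P\,\nabla_i\tau_x-P_i\tau_x)_{1\le i\le n}.$$
Its kernel contains $(\tau_x,\nabla_1\tau_x,\ldots,\nabla_n\tau_x)$. We must show that the kernel has dimension one for general $x$. By semicontinuity it suffices to check this when $x$ is a general point $p$ of $Y$.

At $p$ we have $\tau=y^2$ and $\nabla_v\tau=2y\,\partial_vq_2$ for $v\in T_p(Y)$. The derivative of $\tau$ in the $y$-direction is $-4q_2$ modulo $y$. Take an element of the kernel. Then $yz_iP\in J+(y^2)$, so $z_i\overline P\in\overline J_3$ by Proposition \ref{p.lefschetz}. By Lemma \ref{l.abc} (b), $P=y\lambda$ for a linear form $\lambda$. In the same way, the $y$-direction gives $\overline\lambda q_2\in\overline J_3$, so $\overline\lambda=0$ by Lemma \ref{l.abc} (a). Hence $P\in\C y^2$. Finally, $P$ determines the $P_i$, again by Proposition \ref{p.lefschetz}.
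\end{proof}

\begin{proof}[Proof of Proposition \ref{p.key} for $(m,k)=(2,5)$]
Use homogeneous coordinates $(x_0,\zeta)$ centered at $x$, and scale $f$ so that $u_0=1$. Then $\sigma=x_0^2+x_0u_1+u_2$, and
$$\nabla_v\sigma=\sum_{k\le2}(\partial_vu_{k+1}-\partial_vu_k)=\partial_vu_3.$$
Truncating $f=u^2$ in degree four gives
$$f-\sigma^2=2\bigl((x_0+u_1)u_3+u_4\bigr).$$
The ideal $M=J+(\sigma)$ contains this quartic and its partial derivatives. So it contains $u_3$, $u_4$ and $(x_0+u_1)\partial_vu_3+\partial_vu_4$.

We claim that $\BF^4\subset M$. Let $s=\xi u+Q\in L$ vanish to order at least four at $x$. Truncating $us=\frac12\xi f+uQ$ in degree four and homogenizing, we get
$$s_4=\tfrac12\xi f+\sigma Q+Q_0(x_0u_3+u_4)+Q_1u_3\ \in M.$$

Now write $H=c_1u_4+c_2u_3$ with $c_i\in S_i$. By the hypothesis on $H$,
$$0\equiv\partial_vH\equiv\bigl(c_2-c_1(x_0+u_1)\bigr)\partial_vu_3\pmod M$$
for all $v$. By Proposition \ref{p.quadric}, the quadric $c_2-c_1(x_0+u_1)$ is a multiple of $\sigma$. It has no term $x_0^2$, so it is zero. Hence $c_1=c_2=0$.
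\end{proof}

\section{Variation of VMRT and extension of maps}

Let $X$ and $X'$ be as in Theorem \ref{t.main}. Objects attached to $X'$ carry a prime. Let $\Omega_0\subset\Omega$ be a dense Zariski open set on which Propositions \ref{p.smooth} (i) and \ref{p.key} hold and over which the VMRT is identified with $\sE_x$. Choose $\Omega_0'\subset\Omega'$ in the same way.

\begin{proposition}\label{p.family}
Let $W\subset\Omega_0$ be a ball, and let $x\mapsto(x',A_x)$ be a holomorphic map $W\to\Omega_0'\times GL(n,\C)$ with $A_x(\sE_x)=\sE'_{x'}$. Then there is a projective transformation $\psi$ with $\psi(Y)=Y'$ such that, for all $x\in W$, we have $x'=\psi(x)$ and $A_x$ is proportional to $d\psi_x$.
\end{proposition}

\begin{proof}
Choose branches of $u$ near $x$ and of $u'$ near $x'$, continuously in $x$. The ideals $I$ and $I'$ are radical, so composition with $A_x$ maps $I'$ onto $I$. In particular
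$$u'_{m+1}\circ A_x=a\,u_{m+1},\qquad u'_{m+2}\circ A_x=b\,(u_{m+2}+\lambda u_{m+1}),$$
where $a,b\in\C^*$ and $\lambda\in S_1$ are unique, hence holomorphic in $x$. Put $\rho=a/b$, and choose $\kappa$ holomorphically with $\kappa^m\rho^{m+1}a=1$. Define $g_x\in GL(n+1,\C)$, in coordinates centered at $x$ on the source and at $x'$ on the target, by
$$g_x(x_0,\zeta)=\kappa\,\bigl(x_0+\lambda(\zeta),\ \rho A_x\zeta\bigr).$$
Since $u'$ is homogeneous of degree $m$,
$$(u'\circ g_x)(1,\zeta)=\kappa^m\sum_{k\ge0}\rho^k(1+\lambda(\zeta))^{m-k}u'_k(A_x\zeta).$$
The terms with $k\le m$ add up to a polynomial of degree at most $m$. The sum of the other terms has all its Taylor forms in $I$, and by the choice of $\rho$ and $\kappa$ it begins with $u_{m+1}+u_{m+2}$. So there is a holomorphic family $P_x\in R_m$ such that
$$\Delta_x:=u'\circ g_x+P_x-u$$
vanishes to order at least $m+3$ at $x$ and has all its Taylor forms at $x$ in $I$.

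Suppose that the family $\Delta_x$ is not identically zero. Let $k\ge m+3$ be the least order of vanishing of $\Delta_x$ at $x$, for $x\in W$. Take a point $x$ where it is attained, and let $0\ne H\in I_k$ be the leading form. We have
$$\nabla_v\Delta_x=s\circ g_x,\qquad s:=\xi u'+(\nabla_vP_x)\circ g_x^{-1}\in L',$$
where $\xi$ is the linear vector field given by $(\nabla_vg_x)g_x^{-1}$. By \eqref{e.diff}, $s$ vanishes to order at least $k-1$ at $x'$, and
$$\kappa^m\rho^{k-1}\,s_{k-1}\circ A_x=-\partial_vH.$$
Thus all first derivatives of the nonzero form $H\circ A_x^{-1}\in I'_k$ lie in the $(k-1)$-th fundamental form of $L'$ at $x'$. This contradicts Proposition \ref{p.key}.

Hence $u'\circ g_x=u-P_x$, and so $f'\circ g_x=f-2uP_x+P_x^2$. Since $u$ is not a rational function, $P_x=0$ and $f'\circ g_x=f$. Differentiating in $x$ and using \eqref{e.nosyz} for $f'$, we see that $g_x$ is independent of $x$. The projective transformation $\psi$ that it defines satisfies $\psi(Y)=Y'$, $\psi(x)=x'$ and $d\psi_x=\rho A_x$.
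\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
The set $\Psi$ of projective transformations sending $Y$ to $Y'$ is finite by \eqref{e.nosyz}. Each of its elements lifts to two isomorphisms $X\to X'$, which differ by the covering involution. Every isomorphism arises in this way. Indeed, the Picard group of a Fano manifold is torsion free, so $\phi^*\sO(1)$ is the only $(n+1-m)$-th root of $K_X^{-1}$, and its complete linear system defines $\phi$ because $m\ge2$. In particular, there are only finitely many isomorphisms $X\to X'$.

Let $Z\subset\Omega_0\times\Omega'_0\times PGL(n,\C)$ be the set of triples $(x,x',A)$ with $A(\sE_x)=\sE'_{x'}$ that are not of the form $(x,\psi(x),[d\psi_x])$ with $\psi\in\Psi$. This set is constructible. If it dominated $\Omega_0$, it would have a holomorphic section over a small ball, by generic smoothness. That contradicts Proposition \ref{p.family}. So there is a dense Zariski open set $\Omega_1\subset\Omega_0$ disjoint from the image of $Z$.

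Put $U'=\phi'^{-1}(\Omega'_0)$. Let $U$ be $\phi^{-1}(\Omega_1)$ minus the points at which two distinct isomorphisms $X\to X'$ agree. If $x\in U$, $x'\in U'$ and $A$ are as in the theorem, then the triple $(\phi(x),\phi'(x'),A)$ comes from some $\psi\in\Psi$. One of the two lifts of $\psi$ sends $x$ to $x'$, and this is $\Gamma$. It is unique by the choice of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.variation}]
Apply Theorem \ref{t.main} with $X'=X$. On $U\cap U'$, the existence of $\Gamma$ gives (i) and its uniqueness gives (ii). With the trivialization of $\BP T(X)$ induced by $\phi$, the morphism
$$PGL(n,\C)\times(U\cap U')\to{\rm Hilb}(\BP^{n-1}),\qquad(A,x)\mapsto[A(\sC_x)],$$
therefore has finite fibers. So its differential is injective at a general point. By equivariance, it is injective at $({\rm id},x)$ for general $x$. This is assertion (iii), which does not depend on the trivialization.
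\end{proof}

\begin{proof}[Proof of Theorem \ref{t.extension}]
There is a nonempty open set of points $x\in W\cap U$ such that $\gamma(x)\in U'$ and $\sC_x$ is projectively isomorphic to $\sC_{\gamma(x)}$. By Theorem \ref{t.main}, it is covered by the analytic sets $\{\gamma=\Gamma\}$, where $\Gamma$ runs through the finitely many isomorphisms $X\to X'$. One of these sets has an interior point, and so it is all of $W$.
\end{proof}

\begin{remark}\label{r.single}
One variety $\sE_x$ alone does not determine $Y$. Let $\sigma\in R_m$ be the Taylor polynomial of degree $m$ of $u$ at $x$. For small $P\in R_m$, the form
$$f_P=(\sigma+P)^2+(f-\sigma^2)$$
defines a smooth hypersurface, and $\sqrt{f_P}$ has Taylor polynomial $\sigma+P$ at $x$. Its ECO lines through $x$ are thus the lines through $x$ on which $f-\sigma^2$ vanishes, whatever $P$ is. If all the $f_P$ were projectively equivalent to $f$, we would have $\sigma R_m\subset J$. Since $R/J$ is Gorenstein with socle in degree $(n+1)(2m-2)\ge2m$, this would give $\sigma\in J_m=0$, which is false.
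\end{remark}

\begin{thebibliography}{BMMN}

\bibitem[Be]{Be} A. Beauville, Maximal variation of linear systems, arXiv:2511.22329.

\bibitem[BMMN]{BMMN} M. Boij, J. C. Migliore, R. M. Mir\'o-Roig and U. Nagel, Lefschetz properties of complete intersections and maximal variation of hyperplane sections, arXiv:2610.25521.

\bibitem[Ei]{Ei} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[FH18]{FH18} B. Fu and J.-M. Hwang, Isotrivial VMRT-structures of complete intersection type, Asian J. Math. 22 (2018); arXiv:1608.00846.

\bibitem[FH20]{FH20} B. Fu and J.-M. Hwang, Euler-symmetric projective varieties, Algebr. Geom. 7 (2020).

\bibitem[HK]{HK} J.-M. Hwang and H. Kim, Varieties of minimal rational tangents on double covers of projective space, Math. Z. 275 (2013); arXiv:1303.7312.

\bibitem[HM]{HM} J.-M. Hwang and N. Mok, Cartan--Fubini type extension of holomorphic maps for Fano manifolds of Picard number 1, J. Math. Pures Appl. 80 (2001), 563--575.

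\bibitem[Je]{Je} G. Jennings, Lines having high contact with a projective variety, Pacific J. Math. 125 (1986), 103--115.

\bibitem[Ki]{Ki} H. Kim, Cartan--Fubini type rigidity of double covering morphisms of quadratic manifolds, Pacific J. Math. 282 (2016), no.~2.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergebnisse der Mathematik und ihrer Grenzgebiete (3) 32, Springer, 1996.

\bibitem[La]{La} J. M. Landsberg, Lines on projective varieties, J. Reine Angew. Math. 562 (2003), 1--3.

\bibitem[LR]{LR} J. M. Landsberg and C. Robles, Lines and osculating lines of hypersurfaces, J. London Math. Soc. 82 (2010); arXiv:0805.2581.

\end{thebibliography}

\end{document}
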